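\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Chen's theorem for triples, with finitely many exceptional shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all but finitely many $h$ such that $\{0,2,h\}$ is admissible, we prove
that $p+2$ and $p+h$ both have at most two prime factors for infinitely many
primes $p$. The method also shows that all but $O(\log\log X)$ of the integers
$N\le X$ with $N\equiv 0,4\pmod 6$ are the sum of a Chen prime and a number
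with at most two prime factors.
\end{abstract}

\maketitle

\section{Introduction}

A finite set of integers is \emph{admissible} if it misses a residue class
modulo every prime. The Hardy--Littlewood conjecture predicts that each
admissible set has infinitely many translates consisting of primes. Write $P_r$
for a positive integer with at most $r$ prime factors, counted with
multiplicity. For pairs, Chen \cite{Ch} came within one prime factor of the
conjecture: there are infinitely many primes $p$ with $p+2=P_2$. These are
called Chen primes.

Much less is known for triples. Heath-Brown and Li \cite{HBL} found infinitely
many Chen primes with $p+6=P_{76}$, and Cai \cite{Cai} replaced $76$ by $14$.
Zheng \cite{Zh} showed that $p+6$ has a prime factor exceeding $p^{0.217}$ for
infinitely many Chen primes $p$. The method of Maynard \cite{May} and Tao
produces triples of primes in bounded intervals, but does not allow one to
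prescribe any of their differences.

The exact analogue of Chen's theorem asks for a prime $p$ such that $p+2$ and
$p+h$ are both $P_2$. We have not found this in the literature for any fixed
$h\ne0,2$, even an unspecified one. We shall prove it for every admissible $h$,
apart from a bounded number of exceptions.

\begin{thm}\label{T1}
There are absolute constants $K_0$ and $C_0$ with the following property. Let
$a\ne0$ be even. For all but at most $K_0$ of the integers $h\ne 0,a$ for which
$\{0,a,h\}$ is admissible, there are infinitely many primes $p$ with
\[p+a=P_2\quad\mbox{and}\quad p+h=P_2.\]
Indeed, there are at least $x(\log x)^{-C_0}$ such primes $p\le x$ for
arbitrarily large values of $x$.
\end{thm}

When $a=2$, replacing the first $P_2$ by a prime would prove the twin prime
conjecture. Replacing the second would give infinitely many prime pairs
$p,p+h$ for every large $h\equiv0,2\pmod 6$. In two other respects the theorem
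falls short of what one would like. We cannot locate the exceptions, so that we
obtain nothing new for the particular shift $h=6$. Also, the exponent $C_0$ is
much larger than the value $3$ achieved in \cite{HBL}.

The shift $h$ may be allowed to grow slightly faster than $p$. This leads to a
result of Goldbach type with a very small exceptional set.

\begin{thm}\label{T2}
All but $O(\log\log X)$ of the positive integers $N\le X$ with
$N\equiv0,4\pmod 6$ can be written as $N=p+P_2$ with $p$ a Chen prime.
\end{thm}

For comparison, Grimmelt and Ter\"av\"ainen \cite{GT} treat the harder problem
in which both summands are Chen primes and $N\equiv4\pmod6$, with
$O(X^{1-\delta})$ exceptions. We can also handle tuples of any length.

\begin{thm}\label{T3}
For each $k\ge1$ there is a $\delta_k>0$ as follows. Let $a\neq0$ be even.
Consider the tuples $(h_1,\ldots,h_k)$ of distinct integers in $[1,H]$,
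different from $a$, for which $\{0,a,h_1,\ldots,h_k\}$ is admissible. For all
but $O_{a,k}(H^{k-\delta_k})$ of them there are infinitely many primes $p$ such
that each of $p+a,p+h_1,\ldots,p+h_k$ is a $P_2$.
\end{thm}

In \cite{HBL} the numbers $p+2$ and $p+6$ have to share the level of
distribution of the primes, and Chen's argument needs almost all of it. We
avoid this by never applying the main sieve for $n+h$ to a sequence of primes.
Given a large fixed set of shifts $h$, we attach to the integers $n$ a
Maynard--Tao weight of very small level. Chen's argument survives the insertion
of this weight. It shows that the Chen primes carry a proportion of the total
weight which does not diminish as the number of shifts grows. A variance
calculation over the integers then shows that those $n$ for which no $n+h$ is a
$P_2$ carry a smaller proportion.

The ingredients have a considerable history. Banks, Freiberg and Maynard
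\cite{BFM} combined Maynard--Tao weights with a second moment bound in order to
place primes in different blocks of shifts. Mikawa \cite{Mi} and Matom\"aki
\cite{Ma} found $P_2$'s in almost all very short intervals by bounding the
variance of Richert's weighted sieve \cite{Ri} with Kloosterman sums. Our
\S\ref{ss:min} and \S\ref{s:corr} follow their plan. A weighted form of Chen's
theorem appears in work of Matom\"aki and Shao \cite{MS}. As in \cite{HBL}, we
remove the small primes by the Fundamental Lemma, and we use the vector sieve
inequality of Br\"udern and Fouvry \cite{BF}.

\section{The basic setup}\label{s:setup}

The letter $p$ always denotes a prime, and $P(z)=\prod_{p<z}p$. Let $x$ be
large. We call an integer $h$ \emph{permitted} if $|h|\le x^{1.001}$ and
$h\notin(-3x,-x/4)$. For such $h$ we have
\begin{equation}\label{size}
x/4\le|n+h|\le x^{1.002}\qquad(x/2\le n\le 5x/2).
\end{equation}
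All three theorems will be deduced from the following one.

\begin{thm}\label{T4}
For each $k\ge1$ there are constants $K$ and $C$ with the following property.
Let $a\ne0$ be even and let $x\ge x_0(a,k)$. Let $\cH_1,\ldots,\cH_k$ be
disjoint sets, each consisting of $K$ permitted integers different from $0$ and
$a$, and let $\cH$ be their union. Suppose that $\{0,a\}\cup\cH$ is admissible.
Then there are $h_i\in\cH_i$ such that
\[p+a,\quad |p+h_1|,\quad\ldots,\quad|p+h_k|\]
are all $P_2$ for at least $x(\log x)^{-C}$ primes $p\in(x,2x]$.
\end{thm}

The order in which the parameters are chosen is important. First,
$\kappa\le10^{-4}$ is a sufficiently small positive absolute constant. Next,
$\eta\le\kappa/18$ is positive and sufficiently small in terms of $k$. We put
\[u=\frac{\kappa}{3\eta},\qquad \rho=u^{-u/2},\]
so that
\begin{equation}\label{rho}
A^{1/\eta}\rho\to0\quad\mbox{as}\quad\eta\to0,\quad\mbox{for every fixed }A.
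\end{equation}
We then take
\[L=\lceil (k/\rho)^2\rceil,\qquad K=\lfloor 2^LL^{-3/2}\rfloor.\]
Finally $x$ is large in terms of $a$ and $k$. Implied constants are absolute
unless we indicate otherwise; in particular they do not depend on $\eta$ or
$K$. We write $B$ for a constant depending only on $k$, which may change from
line to line. All estimates are uniform in $\cH$.

Set
\[y=\exp(\sqrt{\log x}),\qquad \xi=x^\eta,\qquad
V=\prod_{y\le p<\xi}\Big(1-\frac1p\Big).\]
An integer is \emph{rough} if it is coprime to $P(\xi)$. Let $I$ be the
indicator function of the integers with no prime factor in $[y,\xi)$. Let
$U(n)$ be $1$ if $n(n+a)\prod_{h\in\cH}(n+h)$ is coprime to $P(y)$, and $0$
otherwise. If $\{0,a\}\cup\cH$ occupies $\nu(p)$ classes modulo $p$, we put
\[Y=V^2\prod_{p<y}\Big(1-\frac{\nu(p)}{p}\Big).\]
Admissibility shows that $Y\ge(\log x)^{-B}$.

It is convenient to write the Maynard--Tao weight in an orthonormal basis. Let
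$R_l=\xi^{2^{l-L}}$ for $0\le l\le L$. For $1\le l\le L$ define
\[g_l=\sum_{\substack{R_{l-1}\le r<R_l\\ (r,P(y))=1}}\frac{\mu^2(r)}{\phi(r)},
\qquad
e_l(m)=\frac{1}{\sqrt{g_l}}
\sum_{\substack{R_{l-1}\le r<R_l\\ (r,P(y))=1}}\frac{\mu(r)c_r(m)}{\phi(r)},\]
where $c_r(m)=\sum_{d\mid(r,m)}d\mu(r/d)$ is the Ramanujan sum. Write $\cM(f)$
for the mean value of a periodic function $f$ on $\mathbb Z$. We have
$\cM(c_rc_s)=\phi(r)\one_{r=s}$, and $c_r(m)=\mu(r)$ when $(r,m)=1$. Hence
\begin{equation}\label{orth}
\cM(e_le_{l'})=\one_{l=l'},\qquad\mbox{and}\qquad
e_l(m)=\sqrt{g_l}\quad\mbox{if }I(m)=1.
\end{equation}
The numbers $\pi_l=2^{-l}/(1-2^{-L})$, for $1\le l\le L$, have sum $1$. Let
$\cL$ be the set of vectors $(l_h)\in\{1,\ldots,L\}^{\cH}$ with
$\sum_h2^{l_h-L}\le3$. Our weight is
\[w(n)=U(n)I(n)I(n+a)\Psi(n)^2,\qquad\mbox{where}\qquad
\Psi(n)=\sum_{(l_h)\in\cL}\;\prod_{h\in\cH}\sqrt{\pi_{l_h}}\,e_{l_h}(n+h).\]
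It is non-negative and has period $P(\xi)$. We shall see that its mean value
is close to $Y$.

\begin{prop}\label{Pchen}
We have
\[\sum_{\substack{x<p\le2x\\ p+a=P_2}}w(p)\gg\eta^2xY.\]
\end{prop}

\begin{prop}\label{Pvar}
Let $\mathcal E_i$ be the set of integers $n\in(x,2x]$ such that $|n+h|$ is not
a $P_2$ for any $h\in\cH_i$. Then
\[\sum_{n\in\mathcal E_i}w(n)\ll\eta^{-2}\,256^{1/\eta}\rho\,xY.\]
\end{prop}

By \eqref{rho} the second bound is much smaller than the first when $\eta$ is
small. Thus the sets $\mathcal E_i$ cannot cover the primes counted in
Proposition \ref{Pchen}.

\section{Sieving tools}

\subsection{The linear sieve}

Let $\A=(a_m)$ be a finitely supported sequence of non-negative weights on the
positive rough integers, and let $X>0$. For rough $d$ put
\[r_d=\sum_{d\mid m}a_m-\frac Xd.\]
Let $S(\A;z)$ be the sum of $a_m$ over $(m,P(z))=1$, and let $\A_p$ be the
restriction of $\A$ to the multiples of $p$.

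\begin{lem}\label{Llin}
Fix $\ep\in(0,1/8)$. Let $M,N>1$, and suppose that $D=MN$ lies in
$[x^{1/20},x]$. If $x$ is large enough then
\begin{align*}
S(\A;z)&\le\{2e^\gamma+O(\ep)\}\frac{\log\xi}{\log D}X+R^+
&&(z\ge D^{1/3}),\\
S(\A;z)&\ge\{2e^\gamma\log3+O(\ep)\}\frac{\log\xi}{\log D}X+R^-
&&(z=D^{1/4}).
\end{align*}
Each of $R^{\pm}$ is a sum of at most $\exp(8\ep^{-3})$ expressions
\[\sum_{m<M}\sum_{n<N}\fa(m)\fb(n)r_{mn}.\]
The real coefficients $\fa,\fb$ are bounded by $1$, are supported on rough
divisors of $P(z)$, and do not depend on $\A$ or $X$.
\end{lem}

This is Iwaniec's theorem \cite[Theorem 1]{Iw} for the set of primes
$p\ge\xi$, which extends to weighted sequences by homogeneity. We have inserted
Mertens' formula and the values $F(s)=2e^\gamma/s$ for $2\le s\le3$ and
$f(4)=\frac12e^\gamma\log3$. When $z>D^{1/2}$ the upper bound follows from
$S(\A;z)\le S(\A;D^{1/2})$.

\subsection{The Fundamental Lemma}

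We need an error term which decays faster than exponentially. The following
form is contained in Koukoulopoulos \cite[Theorem 19.1]{Ko}.

\begin{lem}\label{LFL}
Let $j\ge1$ and $s\ge2$, and let $P$ be a divisor of $P(z)$. There are
coefficients $\lambda^\pm(d)$, bounded by $1$ and supported on divisors
$d\le z^s$ of $P$, such that
\[\sum_{d\mid m}\lambda^-(d)\le\one_{(m,P)=1}\le\sum_{d\mid m}\lambda^+(d)\]
for all $m$, and
\[\sum_d\lambda^\pm(d)g(d)=\{1+O_j(s^{-s/2})\}\prod_{p\mid P}(1-g(p))\]
for every multiplicative $g$ with $0\le g(p)\le\min(j,p-1)/p$ for $p\mid P$.
\end{lem}

\subsection{The mean value of the weight}

By a \emph{short sum} we mean a function
\[f(n)=\sum_{\substack{q\le x^\kappa\\ q\mid P(\xi)}}\;\sum_{b\bmod q}
c(q,b)\one_{n\equiv b\ (q)}\qquad\mbox{with}\qquad
\sum_{b\bmod q}|c(q,b)|\le(\tau(q)\log x)^B.\]
For such a function we have $\sum_{q,b}|c(q,b)|/q\le(\log x)^B$. If
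$J\subseteq\cH$ we write
\[w_J(n)=w(n)\prod_{h\in J}I(n+h).\]

\begin{lem}\label{Lw}
There is a number $\varpi$, with $K\varpi\gg\rho^{-1}$, for which the following
holds. If $J\subseteq\cH$ and $|J|\le2$, there are short sums $f_J^\pm$ such
that
\[f_J^-\le w_J\le f_J^+\qquad\mbox{and}\qquad
\cM(f_J^\pm)=\{1+O(\rho)\}Y\varpi^{|J|}.\]
Moreover $\Psi^4$ is a short sum.
\end{lem}

Thus the events that the various $n+h$ are rough are almost pairwise
independent, and many of them are expected to occur.

\begin{proof}
Put $\sigma=\sum_l\sqrt{\pi_lg_l}$ and $\varpi=V\sigma^2$. By Lemma \ref{LFL},
the number of $r\le t$ coprime to $P(y)$ is asymptotic to
$t\prod_{p<y}(1-1/p)$, uniformly for $t\ge R_0$. Such $r<\xi$ have
$\phi(r)\sim r$, and those which are not square-free have reciprocal sum
$O(y^{-1}\log x)$. Partial summation therefore gives
\[Vg_l\sim\log\Big(\frac{R_l}{R_{l-1}}\Big)\prod_{p<\xi}\Big(1-\frac1p\Big)
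\sim e^{-\gamma}2^{l-L-1}.\]
In particular $g_l\ge1$. It follows also that $\varpi\ge L^22^{-L}/4$, whence
$K\varpi\gg\sqrt L\ge\rho^{-1}$.

Let $\Psi_J$ be obtained from $\Psi$ by replacing $e_{l_h}(n+h)$ with
$\sqrt{g_{l_h}}$ for each $h\in J$. By \eqref{orth},
\[w_J(n)=U(n)\,I\Big(n(n+a)\prod_{h\in J}(n+h)\Big)\Psi_J(n)^2.\]
Apply Lemma \ref{LFL} with level $x^{\kappa/3}=\xi^u$ to each of the first two
factors. This produces upper and lower bounds $\theta_1^\pm(n)$ and
$\theta_2^\pm(n)$ for them. We take
\[f_J^+=\theta_1^+\theta_2^+\Psi_J^2,\qquad
f_J^-=(\theta_1^-\theta_2^++\theta_1^+\theta_2^--\theta_1^+\theta_2^+)\Psi_J^2.\]
The vector sieve inequality gives $f_J^-\le w_J\le f_J^+$. Each $e_l(m)$ is a
sum over the divisors $d<R_l$ of $m$, with coefficients $O(\log^2x)$. Since
$\prod_hR_{l_h}\le\xi^3$ on $\cL$, and $\xi^6\le x^{\kappa/3}$, the functions
$f_J^\pm$ and $\Psi^4$ are short sums.

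The functions $\theta_1^\pm$ involve only primes below $y$, while
$\theta_2^\pm\Psi_J^2$ involve only primes in $[y,\xi)$. The mean value of
their product therefore factors. Lemma \ref{LFL}, with
$s=\frac\kappa3\sqrt{\log x}$, yields
\[\cM(\theta_1^\pm)\sim\prod_{p<y}(1-\nu(p)/p).\]

Now regard $\theta_2^\pm\Psi_J^2$ as a function of the variables $m_h=n+h$,
where $h\in\{0,a\}\cup\cH$. It has an expansion
\[\sum_{(d_h)}\lambda((d_h))\prod_h\one_{d_h\mid m_h},\qquad
|\lambda((d_h))|\le(\tau(q)\log x)^B,\]
in which $q\le x^\kappa$ is the least common multiple of the $d_h$. We claim
that, in calculating the mean value, we may treat the $m_h$ as independent. If
the $d_h$ are coprime in pairs, the conditions $d_h\mid n+h$ have density
exactly $\prod d_h^{-1}$. Otherwise some prime $p\ge y$ divides two of them.
Then $\prod d_h^{-1}\le(pq)^{-1}$. The true density is at most $q^{-1}$, and it
vanishes unless $p$ divides the product $\Delta$ of the non-zero differences of
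$\{0,a\}\cup\cH$. Since $|\Delta|\le x^B$, the total error is at most
\[(\log x)^B\Big(\sum_{p\ge y}\frac1{p^2}
+\sum_{p\ge y,\ p\mid\Delta}\frac1p\Big)\le\frac{(\log x)^B}{y},\]
which is smaller than any power of $1/\log x$.

The factors $\theta_2^\pm$ and $\Psi_J^2$ depend on disjoint sets of the
variables $m_h$. For independent variables, Lemma \ref{LFL} with $j=4$ and
$g(p)=1-(1-1/p)^{|J|+2}$ shows that $\theta_2^\pm$ has mean
$\{1+O(\rho)\}V^{|J|+2}$. By \eqref{orth}, the mean of $\Psi_J^2$ is
\begin{equation}\label{norm}
\sum_{(l_h)_{h\notin J}}\;\prod_{h\notin J}\pi_{l_h}
\Bigg(\sum_{\substack{(l_h)_{h\in J}\\ (l_h)_{h\in\cH}\in\cL}}\;
\prod_{h\in J}\sqrt{\pi_{l_h}g_{l_h}}\Bigg)^2.
\end{equation}
The inner sum is at most $\sigma^{|J|}$, with equality whenever
$\sum_{h\notin J}2^{l_h-L}\le1$. If the $l_h$ are chosen independently with
distribution $(\pi_l)$, Markov's inequality shows that this condition fails
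with probability at most
\[kK\sum_l\pi_l2^{l-L}\le 2kKL2^{-L}\le\frac{2k}{\sqrt L}\le2\rho.\]
Hence \eqref{norm} is $\{1+O(\rho)\}\sigma^{2|J|}$, and the lemma follows.
\end{proof}

\subsection{A function which detects $P_2$'s}\label{ss:min}

Put
\[\beta=0.499,\qquad\theta=0.549,\qquad D_1=x^\beta,\qquad
D_2=x^{\theta-\beta}=x^{1/20}.\]

\begin{lem}\label{Lmin}
There is a function
\[T(m)=\sum_d\gamma_d\Big(\one_{d\mid m}-\frac1d\Big)\]
with the following properties.
\begin{enumerate}
\item[(i)] We have $\gamma_d\ll\tau_3(d)$. Moreover $\gamma$ is a sum of
$O(\log x)$ convolutions $\fa*\fb$, where $\fa$ and $\fb$ are bounded by $1$
and are supported on rough integers up to $2D_1$ and $D_2$ respectively.
\item[(ii)] If $0<|m|\le x^{1.002}$ then $T(m)\ll16^{1/\eta}$.
\item[(iii)] If $0<|m|\le x^{1.002}$, and $|m|$ is rough, square-free and not a
$P_2$, then $T(m)\le-\eta/50$.
\end{enumerate}
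\end{lem}

\begin{proof}
Let $m$ be as in (iii). Let $\A$ consist of the single number $|m|$ with weight
$1$, and take $X=1$ and $z=x^{\theta/4}$. Consider Richert's expression
\[W=0.495\,S(\A;z)-\sum_{z\le p<D_1}
\Big(\beta-\frac{\log p}{\log x}\Big)S(\A_p;z).\]
It vanishes unless $(m,P(z))=1$. In that case the sum over $p$ is at least
\[\sum_{p\mid m}\Big(\beta-\frac{\log p}{\log x}\Big)\ge3\beta-1.002=0.495.\]
Thus $W\le0$.

We bound $S(\A;z)$ from below by Lemma \ref{Llin} with $M=D_1$ and $N=D_2$. We
split the primes into ranges $P\le p<2P$ with $P=2^jz<D_1$. In each range we
bound $S(\A_p;z)$ from above, taking $X=1/p$, $M=D_1/P$ and $N=D_2$. The
remainder for $\A_p$ at $d$ is $\one_{pd\mid m}-1/(pd)$. We combine $p$ with
the first variable of the bilinear form, whose prime factors are below $z$, so
that the new coefficients are still bounded by $1$. The remainder terms then
add up to a function $T(m)$ whose coefficients do not depend on $m$. It
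satisfies (i) once $\ep$ has been fixed.

The Prime Number Theorem now gives
\[0\ge W\ge2e^\gamma\eta\Bigg\{\frac{0.495\log3}{\theta}
-\int_{\theta/4}^\beta\frac{\beta-\alpha}{\alpha(\theta-\alpha)}\,d\alpha
+O(\ep)\Bigg\}+T(m).\]
Here $0.495\log3>0.5438$, while
\[\theta\int_{\theta/4}^\beta\frac{\beta-\alpha}{\alpha(\theta-\alpha)}\,d\alpha
=\beta\log\frac{4\beta}{\theta}
-(\theta-\beta)\log\frac{3\theta}{4(\theta-\beta)}
<0.6442-0.1054=0.5388.\]
Since $0.005\times2e^\gamma/\theta>0.03$, we obtain (iii) by taking $\ep$ to be
a small absolute constant.

For (ii), note that $m$ has at most $2/\eta$ prime factors $p\ge\xi$. Hence
$\sum_{d\mid m}|\gamma_d|\ll4^{2/\eta}$. We also have
$\sum_d|\gamma_d|/d\ll\prod_{\xi\le p<x}(1-1/p)^{-3}\ll\eta^{-3}$.
\end{proof}

Fix a smooth function $\psi\ge0$, supported in $[1/2,5/2]$, with $\psi\ge1$ on
$[1,2]$. Write $e(t)=e^{2\pi it}$ and $\hat\psi(v)=\int\psi(t)e(-tv)\,dt$.
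Although the moduli in $T$ go beyond $x^{1/2}$, distinct translates of $T$ are
almost orthogonal.

\begin{prop}\label{Pcorr}
Let $h\ne h'$ be permitted, and let $q\le x^\kappa$ divide $P(\xi)$. Then for
every integer $b$ we have
\[\sum_{n\equiv b\ (q)}\psi(n/x)T(n+h)\ll1\]
and
\[\sum_{n\equiv b\ (q)}\psi(n/x)T(n+h)T(n+h')\ll_\eta\frac{x^{1-\eta/2}}{q}.\]
\end{prop}

This will be proved in \S\ref{s:corr}.

\subsection{The Bombieri--Vinogradov Theorem}

Put $D=x^{1/2-2\kappa}$, $z_1=D^{1/4}$ and $z_2=(3x)^{1/3}$. Let $\cN_1$ be the
set of primes in $(x,2x]$, and let
\[\cN_3=\{p_1p_2p_3\in(x+a,2x+a]:\ z_1\le p_1<z_2\le p_2<p_3\}.\]
The Prime Number Theorem shows that $\#\cN_3=\{c_0+O(\kappa)\}\#\cN_1$, where
\[c_0=\int_{1/8}^{1/3}\int_{1/3}^{(1-t)/2}\frac{dv\,dt}{tv(1-t-v)}
=\int_{1/8}^{1/3}\frac{\log(2-3t)}{t(1-t)}\,dt=0.363\ldots\]
is the usual constant in Chen's theorem.

\begin{lem}\label{LBV}
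Let $\cN$ be $\cN_1$ or $\cN_3$. For any fixed $A>0$ we have
\[\sum_{q\le x^{1/2-\kappa}}\tau(q)^A\max_{(b,q)=1}
\Big|\#\{m\in\cN:m\equiv b\ (q)\}-\frac{\#\cN}{\phi(q)}\Big|
\ll_A x(\log x)^{-A}.\]
\end{lem}

This follows from \cite[Lemma 2]{HBL}, which rests on
\cite[Theorem 22.3]{FI}. For $\cN_3$ one removes the condition $p_2<p_3$ by
symmetry. The terms with $p_2=p_3$, and the $O(x/z_1)$ elements not coprime to
a given $q$, make a negligible contribution.

\section{Proofs of the Theorems}

\subsection{Chen's theorem with the weight $w$}

We prove Proposition \ref{Pchen}. Let $\A$ give weight $w(p)$ to $p+a$, for
$p\in\cN_1$. Let $\B$ give weight $w(n)$ to $n$, for $n+a\in\cN_3$. Both
sequences are supported on rough integers. Write $V_0=\prod_{p<\xi}(1-1/p)$ and
\[X=\frac{Y\#\cN_1}{V_0}\sim e^\gamma\eta xY,\qquad
X'=\frac{Y\#\cN_3}{V_0}=\{c_0+O(\kappa)\}X.\]

We first estimate the remainders. Let $f^\pm=f_\emptyset^\pm$, and let $\cM^*$
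denote the mean over the reduced classes modulo $P(\xi)$. Since $w$ is
supported on these classes we have $\cM^*(w)=\cM(w)/V_0$. Since $f^+\ge f^-$ we
have $\cM^*(f^+-f^-)\le\cM(f^+-f^-)/V_0$. Lemma \ref{Lw} therefore gives
\[\cM^*(f^\pm)=\{1+O(\rho)\}Y/V_0.\]
A rough integer $d\le D$ is coprime to $a$ and to every modulus $q$ occurring
in $f^\pm$. The product $qd\le x^{1/2-\kappa}$ determines $q$ and $d$. Thus
Lemma \ref{LBV} shows that
\[\sum_{\substack{d\le D\\ d\ \mathrm{rough}}}
\Big|\sum_{\substack{p\in\cN_1\\ d\mid p+a}}f^\pm(p)
-\frac{\#\cN_1}{\phi(d)}\cM^*(f^\pm)\Big|\ll_{A,k}x(\log x)^{-A}\]
for every $A$. For these $d$ we have $\phi(d)\sim d$ and
$\tau_3(d)\le3^{1/\eta}$. Since $f^-\le w\le f^+$, the remainders for $\A$
satisfy
\begin{equation}\label{rem}
\sum_{\substack{d\le D\\ d\ \mathrm{rough}}}\tau_3(d)|r_d|
\ll\rho X\sum_{\substack{d\le D\\ d\ \mathrm{rough}}}\frac{\tau_3(d)}{d}
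\ll\eta^{-3}\rho X.
\end{equation}
The same argument applies to $\B$, with $X'$ as the expected size. One now
takes $\cM^*$ to be the mean over the classes $n$ with $(n+a,P(\xi))=1$, on
which $w$ is also supported. So \eqref{rem} holds for $\B$ too.

Let $m<3x$ be square-free and coprime to $P(z_1)$, and suppose that it is not a
$P_2$. Then either it has at least two prime factors below $z_2$, or it is of
the form $p_1p_2p_3$ with $p_1<z_2\le p_2<p_3$. The divisor bound gives
\begin{equation}\label{wsup}
w(n)\le x^{\eta/2}\qquad(x<n\le2x),
\end{equation}
so that the numbers which are not square-free have total weight
$O(x^{1-\eta/2})$ in $\A$. We therefore have Chen's inequality
\[\sum_{\substack{p\in\cN_1\\ p+a=P_2}}w(p)\ge S(\A;z_1)
-\frac12\sum_{z_1\le p<z_2}S(\A_p;z_1)-\frac12S(\B;D^{1/2})+O(x^{1-\eta/2}).\]
Here the term in $\B$ accounts for the primes $p$ with $p+a\in\cN_3$.

Apply Lemma \ref{Llin} with $\ep=\kappa$ and $M=N$, using level $D$ for $\A$
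and $\B$, and level $D/p$ for $\A_p$. By \eqref{rem} the remainders contribute
$O(\eta^{-3}\rho X)$ in all. The main terms for $S(\A;z_1)$, for the sum over
$p$, and for $S(\B;D^{1/2})$ are $4e^\gamma\eta X$ multiplied by
\[\log3+O(\kappa),\qquad
\int_{1/8}^{1/3}\frac{d\alpha}{\alpha(1-2\alpha)}+O(\kappa)=\log6+O(\kappa),
\qquad c_0+O(\kappa)\]
respectively. Hence
\[\sum_{\substack{p\in\cN_1\\ p+a=P_2}}w(p)\ge
2e^\gamma\eta X\Big\{\log\frac32-c_0+O(\kappa)+O(\eta^{-4}\rho)\Big\}.\]
We have $\log\frac32-c_0>0.04$. Proposition \ref{Pchen} follows on choosing
first $\kappa$ and then $\eta$ small enough.

\subsection{The variance}

We now prove Proposition \ref{Pvar}. Write $\delta=\eta/50$ and
$G(m)=\delta+T(m)$. Put
\[Z(n)=\sum_{h\in\cH_i}I(n+h)G(n+h),\qquad Z_0=\delta K\varpi.\]
The number of $n\in(x,2x]$ for which $p^2\mid n+h$ for some $h\in\cH_i$ and
some $p\ge\xi$ is $O(Kx/\xi)$, by \eqref{size}. By \eqref{wsup} their total
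weight is negligible. Suppose that $n\in\mathcal E_i$ is not one of these, and
that $w(n)>0$. Since $U(n)=1$, each $n+h$ with $h\in\cH_i$ and $I(n+h)=1$ is
rough and square-free. Lemma \ref{Lmin}(iii) then shows that $Z(n)\le0$. It
therefore suffices to prove that
\begin{equation}\label{var}
\sum_n\psi(n/x)w(n)\big(Z(n)-Z_0\big)^2\ll256^{1/\eta}\rho\,xY(K\varpi)^2.
\end{equation}

For $J\subseteq\cH_i$ with $|J|\le2$ let
\[\Sigma_J=\sum_n\psi(n/x)w_J(n)\prod_{h\in J}G(n+h).\]
Poisson summation gives $\sum_n\psi(n/x)f(n)=\hat\psi(0)x\cM(f)+O(1)$ for any
short sum $f$. By Lemmas \ref{Lw} and \ref{Lmin}(ii), replacing $w_J$ by
$f_J^+$ in $\Sigma_J$ therefore causes an error
\[\ll256^{1/\eta}\sum_n\psi(n/x)\big(f_J^+(n)-f_J^-(n)\big)
\ll256^{1/\eta}\rho\,xY\varpi^{|J|}.\]
After this replacement we expand the product of the factors $\delta+T(n+h)$.
By Proposition \ref{Pcorr} the terms involving $T$ contribute
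$O(x^{1-\eta/2}(\log x)^B)$, which is negligible. Thus
\[\Sigma_J=xY\varpi^{|J|}\big\{\hat\psi(0)\delta^{|J|}+O(256^{1/\eta}\rho)\big\}.\]
The same two lemmas bound the diagonal terms, giving
\[\sum_{h\in\cH_i}\sum_n\psi(n/x)w_{\{h\}}(n)G(n+h)^2\ll256^{1/\eta}xYK\varpi.\]
On opening the square in \eqref{var}, the main terms of the $\Sigma_J$ combine
to
\[\hat\psi(0)xY\delta^2\varpi^2\{K(K-1)-2K^2+K^2\}\le0.\]
What remains is $O\big(256^{1/\eta}xY\{\rho(K\varpi)^2+K\varpi\}\big)$. Since
$K\varpi\gg\rho^{-1}$, this proves \eqref{var}, and with it Proposition
\ref{Pvar}.

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\mathcal G$ be the set of primes $p\in(x,2x]$ with $p+a=P_2$ which lie in
none of the sets $\mathcal E_i$. By \eqref{rho} we may choose $\eta$ so that
$k\eta^{-4}256^{1/\eta}\rho$ is as small as we please. Propositions
\ref{Pchen} and \ref{Pvar} then give
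\[\sum_{p\in\mathcal G}w(p)\gg\eta^2xY\ge x(\log x)^{-B}.\]
Since $w^2\le\Psi^4$, and $\Psi^4$ is a short sum, we have
$\sum_{x<n\le2x}w(n)^2\le x(\log x)^B$. Cauchy's inequality yields
$\#\mathcal G\ge x(\log x)^{-B}$. There are only $K^k$ choices for
$(h_1,\ldots,h_k)$, and so the theorem follows.
\end{proof}

For Theorems \ref{T1} and \ref{T2} we take $k=1$ and $K_0=2^{K+2}K$. We need
the following observation. Among any $K_0$ integers $h\neq0,a$, for each of
which $\{0,a,h\}$ is admissible, there is a set $\cH$ of size $K$ with
$\{0,a\}\cup\cH$ admissible. To see this, consider the primes $p\le K+2$ in
turn. If there is just one class $n$ modulo $p$ with $p\nmid n(n+a)$, then
$p\nmid n+h$ for all our $h$. If there are at least two, then for one of them
we have $p\nmid n+h$ for at least half of the remaining $h$, and we discard the
others. At least $K$ integers survive, and we keep exactly $K$. The primes
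$p>K+2$ then impose no condition.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $C_0=C+1$, and suppose that the final assertion of the theorem fails for
$K_0$ values of $h$. Choose $\cH$ from these as above. Its elements are
permitted for all large $x$, and Theorem \ref{T4} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $N\equiv0,4\pmod6$ then $\{0,2,-N\}$ is admissible. If moreover
$3x\le N\le x^{1.001}$, then $-N$ is permitted, and $|p-N|=N-p$ for $p\le2x$.
Theorem \ref{T4} and the observation above show that $[3x,x^{1.001}]$ contains
fewer than $K_0$ exceptional $N$ when $x$ is large. Apart from a bounded
initial segment, $[1,X]$ is covered by $O(\log\log X)$ such intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1} we may assume that $k\ge2$. Let $K$ be as in Theorem
\ref{T4} and put $\delta_k=K^{1-k}$. Divide the exceptional tuples into classes
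modulo $\prod_{p\le kK+2}p$. Each class forms a $k$-partite $k$-uniform
hypergraph on $v\le kH$ vertices. By a theorem of Erd\H{o}s \cite{Er}, a
$k$-uniform hypergraph with $v\ge v_0(k,K)$ vertices and at least
$v^{k-\delta_k}$ edges contains a complete $k$-partite hypergraph with parts of
size $K$. So if the theorem were false, one class would contain a product
$\cH_1\times\cdots\times\cH_k$ of exceptional tuples with $|\cH_i|=K$.

The $\cH_i$ are disjoint, because each tuple has distinct entries. Modulo a
prime $p\le kK+2$, their union $\cH$ occupies the same classes as any one of
the tuples. Thus $\{0,a\}\cup\cH$ is admissible. Letting $x\to\infty$ in
Theorem \ref{T4} we find that one of these tuples is not exceptional, which is
a contradiction.
\end{proof}

\section{The correlations of the sieve remainder}\label{s:corr}

It remains to prove Proposition \ref{Pcorr}. In this section $\ep>0$ is
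arbitrarily small, and implied constants may depend on $\ep$ and $\eta$.

We shall use a standard consequence of Weil's bound. If $(q,c)=1$ and
$\mathcal I$ is an interval of length at most $R$, then
\begin{equation}\label{weil}
\sum_{\substack{r\in\mathcal I,\ (r,c)=1\\ r\equiv r_0\ (q)}}
e\Big(\frac{A\overline r}{c}\Big)\ll c^\ep\Big(c^{1/2}+R\frac{(A,c)}{c}\Big).
\end{equation}
To obtain this, reduce $A/c$ to lowest terms, with denominator $c'$, and use
M\"obius inversion to remove the coprimality condition at the primes not
dividing $c'$. There remain at most $\tau(c)$ sums over progressions with
difference coprime to $c'$. On completing each of them, the zero frequency
contributes $O(1+R/c')$, and the others contribute $O(c'^{1/2+\ep})$.

For rough $d,d'\le2x^\theta$ define
\[E(d,d')=\sum_{\substack{n\equiv b\ (q)\\ d\mid n+h,\ d'\mid n+h'}}\psi(n/x)
-\frac{\hat\psi(0)x}{qdd'}.\]
We have $(q,dd')=1$ and $qd,qd'\le x^{0.6}$. Poisson summation therefore shows
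that $E(d,1)$, $E(1,d')$ and $E(1,1)$ are $O(x^{-10})$. The first sum in the
proposition is $\sum_d\gamma_d\{E(d,1)-E(1,1)/d\}$, so the first assertion
follows. In the second sum the main terms cancel in the same way, and we are
left with
\[\sum_{d,d'}\gamma_d\gamma_{d'}E(d,d')+O(1).\]

Consider first the terms with $(d,d')>1$. A common prime factor of $d$ and $d'$
is at least $\xi$, and it must divide $h-h'$ if the sum over $n$ is non-empty.
There are $O(1)$ such prime divisors of $h-h'$. By \eqref{size} we have
$\sum_{d\mid n+h}|\gamma_d|\ll1$, and likewise for $h'$. These terms therefore
contribute
\[\ll\sum_{p\ge\xi,\ p\mid h-h'}\Big(\frac{x}{qp}+1\Big)
+\frac xq\sum_{p\ge\xi}\frac1{p^2}\ll\frac{x^{1-\eta}}{q}.\]

When $(d,d')=1$ the congruences define a single class $n_0$ modulo $qdd'$, and
\[\frac{n_0+h}{qdd'}\equiv\frac{(b+h)\overline{dd'}}{q}
+\frac{(h-h')\overline{qd}}{d'}\pmod1.\]
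Poisson summation gives
\[E(d,d')=\frac{x}{qdd'}\sum_{t\ne0}\Phi\Big(\frac{tx}{qdd'}\Big)
e\Big(\frac{t(b+h)\overline{dd'}}{q}+\frac{t(h-h')\overline{qd}}{d'}\Big),\]
where $\Phi(v)=\hat\psi(v)e(-vh/x)$. The function $\Phi$ is bounded and decays
rapidly. Its total variation is $O(1+|h|/x)=O(x^{0.001})$.

Using Lemma \ref{Lmin}(i), we write $d=rs$ and $d'=r's'$. We divide the
variables into dyadic ranges $R<r\le2R$, and so on, with $R,R'\ll D_1$ and
$S,S'\ll D_2$. This produces $O(\log^6x)$ sums. In each of them the terms with
\[|t|>H:=x^{\ep-1}qRR'SS'\]
are negligible, so we may assume that $H\ge1$. After absorbing the factor
$RR'SS'/(rr'ss')$ into the coefficients, each sum is bounded in modulus by
\[\Sigma=\frac{x^\ep}{H}\sum_{r,r'}\Bigg|\sum_{0<|t|\le H}\sum_{s,s'}
\fb(s)\fb'(s')\Phi\Big(\frac{tx}{qrsr's'}\Big)
e\Big(\frac{t(b+h)\overline{rsr's'}}{q}
+\frac{t(h-h')\overline{qrs}}{r's'}\Big)\Bigg|.\]
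Here $|\fb|,|\fb'|\le1$, and the variables run over their dyadic ranges subject
to $(rs,r's')=(rsr's',q)=1$.

Apply Cauchy's inequality to the sum over $r,r'$. Open the square, with
variables $t_j,s_j,s_j'$ for $j=1,2$, and take the sum over $r$ inside. Put
$c=r's_1's_2'$. The only coprimality condition on $r$ is $(r,qc)=1$. We split
$r$ into classes modulo $q$, on each of which the phases with denominator $q$
are constant. The other phases combine to $e(A\overline r/c)$, with
\[A=(h-h')\big(t_1\overline{qs_1}\,s_2'-t_2\overline{qs_2}\,s_1'\big),\]
where $\overline{qs_j}$ is an inverse modulo $r's_j'$. If we set
\[\ell=t_1s_2s_2'-t_2s_1s_1',\]
then $qs_1s_2A\equiv(h-h')\ell\pmod c$. Consequently
\[\frac{(A,c)}{c}\le\frac{((h-h')\ell,r')}{r'}.\]

There are $O(x^\ep HSS')$ choices of the $t_j,s_j,s_j'$ with $\ell=0$. For
these we bound the sum over $r$ and $r'$ trivially by $O(RR')$. For each of the
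$O((HSS')^2)$ other choices we remove the factors $\Phi$ by partial summation
and use \eqref{weil}. Since $(h-h')\ell\ne0$ we have
\[\sum_{R'<r'\le2R'}\frac{((h-h')\ell,r')}{r'}\ll x^\ep,\]
and so the sum over $r$ and $r'$ is
$O\big(qx^{0.001+2\ep}(R'^{3/2}S'+R)\big)$. Altogether,
\begin{align*}
\Sigma^2&\ll x^{4\ep}\frac{RR'}{H^2}
\Big\{HSS'RR'+qx^{0.001}(HSS')^2(R'^{3/2}S'+R)\Big\}\\
&\ll x^{4\ep}\Big\{xD_1^2+qx^{0.001}D_1^{7/2}D_2^5\Big\}
=x^{4\ep}\big\{x^{1.998}+qx^{1.9975}\big\}.
\end{align*}
As $q\le x^{0.0001}$, we have $\Sigma\ll x^{0.999+2\ep}$. The terms with
$(d,d')=1$ therefore contribute $O(x^{0.9992}/q)$ in total. Since
$\eta<10^{-4}$, this completes the proof of Proposition \ref{Pcorr}.

\end{document}
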